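# Monotonic Entanglement c-Functions in RG Flows Across Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study holographic RG flows from $\mathrm{AdS}_{D+1}$ to $\mathrm{AdS}_{d+1}\times M_{D-d}$ through the entanglement entropy of a ball that wraps $M_{D-d}$. For all $D\ge d\ge3$, the null energy condition yields a monotonic $c$-function built from the entropy at a finite radial cutoff. For $d=3$ and every $D$, the cutoff can be removed without losing monotonicity, using local counterterms fixed by the UV geometry alone. We then treat the M5-brane flow from $\mathrm{AdS}_7$ to $\mathrm{AdS}_4\times\mathbb H_3$, where de-la-Cruz-Moreno, Liu and Pando Zayas found numerical evidence that a particular subtraction gives a monotonic function. We prove this at every radius, with an explicit rate of decrease. We also show that it fails when the subtraction length exceeds a finite threshold.

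## 1 Introduction

The renormalization group (RG) discards short-distance degrees of freedom, and monotonicity theorems make this loss quantitative. For Lorentz-invariant flows such theorems are known in two, three and four dimensions [1, 2, 3], and all three follow from the entanglement entropy of a ball [4]. In three dimensions the monotonic quantity is $(R\partial_R-1)S$, where $S$ is the entropy of a disk of radius $R$ [2, 5]. In holography, monotonicity originates in the null energy condition (NEC) [6], and the entropy is the area of the Ryu–Takayanagi (RT) surface [7].

Less is known about flows across dimensions, where a $\mathrm{CFT}_D$ compactified on $M_{D-d}$ reaches a $\mathrm{CFT}_d$ in the IR [8]. Reference [9] constructed a monotonic function $c_{\rm LH}$ that is local in the bulk, and proved monotonicity of an entropic function for $d=2$. It also explained why a function that interpolates between the two central charges cannot in general be monotonic. The natural goal is a function that decreases from infinity to the IR central charge.

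De-la-Cruz-Moreno, Liu and Pando Zayas [10] proposed such a function, $c(R)=(R\partial_R-1)\Delta S$, for the flow from $\mathrm{AdS}_7$ to $\mathrm{AdS}_4\times\mathbb H_3$. Its monotonicity was inferred from fits to numerical data on three intervals of $R$. Deddo, Liu, Pando Zayas and Saskowski [11] later proved monotonicity for $(D,d)=(4,3)$, but additional divergences obstructed their argument in general dimensions. For gapped circle compactifications, the analogous function was found to be scheme dependent and non-monotonic near the UV [12]. A covariant local $c$-function has since been proposed in [13], which leaves its relation to entanglement open. Strips are easier than balls because their RT equation has a first integral [14].

In this paper we obtain three results.

* **All dimensions.** For $D\ge d\ge3$, a combination of first derivatives of the entropy is non-increasing in both the radius and the radial cutoff. For $d=3$ there is also a finite-cutoff version of $(R\partial_R-1)S$ that decreases to the IR central charge at every fixed cutoff. Neither needs a subtraction.

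* **Continuum limit for $d=3$.** For every $D\ge4$ there are local counterterms, fixed by an arbitrarily thin neighborhood of the boundary, that make $(R\partial_R-1)\Delta S$ finite and strictly decreasing to the IR central charge. The same counterterms work for every interior that obeys the NEC.

* **The function of [10].** In the units of that paper, and with its subtraction unchanged,
$$
c'(R)\le-\frac1{16R^2}-\frac1{6R^4}\quad\text{for all }R>0,\qquad c(\infty)=\sqrt2 . \tag{1.1}
$$

Section 2 treats general flows. Section 3 derives analytic bounds on the M5-brane background. Section 4 bounds the second derivative of the entropy by an integral over that background, and section 5 proves (1.1). We conclude in section 6. Two appendices contain the counterterm estimates and an elementary inequality.

## 2 Holographic RG flows across dimensions

### 2.1 Minimal surfaces and the null energy condition

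Consider a smooth solution of Einstein gravity with $D\ge d\ge3$,
$$
ds^2=e^{2f(z)}\left(-dt^2+dz^2+dr^2+r^2d\Omega_{d-2}^2\right)+e^{2g(z)}\ell^2ds^2_{M_{D-d}} .
$$
Set $w=e^{(d-1)f+(D-d)g}$. The asymptotics are $w\sim(L_{\rm UV}/z)^{D-1}$ as $z\to0$ and $w\sim c_{\rm IR}z^{1-d}$ as $z\to\infty$, where $c_{\rm IR}$ is the unnormalized IR central charge.

The NEC implies that $h=w^{-1/(d-1)}$ is convex [9, eq. (2.25)]. Hence $u=h/h'$ obeys
$$
w'=-(d-1)\frac wu,\qquad u'\le1,\qquad 0<u\le z,\qquad \lim_{z\to\infty}\frac uz=1, \tag{2.1}
$$
and $c_{\rm LH}=wu^{d-1}=(h')^{1-d}$ decreases to $c_{\rm IR}$.

We measure entropies in units of $\mathrm{vol}[S^{d-2}]\,\ell^{D-d}\,\mathrm{vol}[M_{D-d}]/4G_N$. As in [9, 10, 11], the RT surface is the rotationally symmetric cap of least area, closing on the axis at a depth $z_0$. We do not assume that it is unique or varies smoothly with $R$.

Its profile is a geodesic of the metric $(r^{d-2}w)^2(dr^2+dz^2)$. The conformal factor increases with $r$ and decreases with $z$, so the geodesic equation makes $r$ increase and $z$ decrease away from the tip. The profile is therefore a graph $r(z)$, with $r(0)=R$. Define
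$$
\beta=-rr'>0,\qquad \rho=\sqrt{r^2+\beta^2},\qquad S(R,\epsilon)=\int_\epsilon^{z_0}w\,r^{d-3}\rho\,dz .
$$
The equation of motion and smoothness at the tip read
$$
\beta'=1-(d-1)\Big(1+\frac{\beta^2}{r^2}\Big)\Big(1-\frac\beta u\Big),\qquad \beta(z_0)=u(z_0). \tag{2.2}
$$
They imply
$$
\frac{\rho'}\rho=-(d-1)\frac{\beta}{r^2}\Big(1-\frac\beta u\Big),\qquad
\frac{(w\beta)'}w=-(d-2)-(d-1)\frac{\beta^2}{r^2}\Big(1-\frac\beta u\Big). \tag{2.3}
$$

We need two inequalities. The first is eq. (2.30) of [11], and the second is a finite version of the Lemma of that paper. We give proofs that also cover transitions between branches.

The first is
$$
\beta\le u . \tag{2.4}
$$
Indeed, $(u-\beta)'\le(d-1)\rho^2(u-\beta)/(r^2u)$. If $u-\beta$ were negative somewhere, it would keep decreasing and could not vanish at $z_0$. It follows that $\rho$ is non-increasing. Since $R^2=2\int_0^{z_0}\beta\,dz$, we also have
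$$
u(z_0)\le R\le z_0 . \tag{2.5}
$$
Moreover (2.3) gives $w\beta\ge\int_z^{z_0}w$, so $R\to0$ forces $z_0\to0$.

The second compares two least-area caps at the same depth:
$$
r_1<r_2\quad\Longrightarrow\quad\beta_2\le\beta_1 . \tag{2.6}
$$
The profiles cannot meet at greater depth. If they did, exchanging their inner parts would give a minimizer with a corner, unless they were tangent and hence identical. So $r_1<r_2$ up to the first tip, where $\beta_2\le u=\beta_1$. By (2.4), the right side of (2.2) is non-decreasing in $r$. Therefore $(\beta_2-\beta_1)'\ge\gamma(z)(\beta_2-\beta_1)$ for a bounded function $\gamma$. Integrating back from the first tip proves (2.6).

### 2.2 Monotonic functions at finite cutoff

Let $\mathcal S(r,z)$ be the least area of a cap whose rim has radius $r$ at depth $z$, so that $S(R,\epsilon)=\mathcal S(r(\epsilon),\epsilon)$. This function is locally Lipschitz. Wherever it is differentiable, the first variation gives
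$$
\mathcal S_r=w\,r^{d-2}\beta/\rho,\qquad \mathcal S_z=-w\,r^{d-1}/\rho . \tag{2.7}
$$
For $\epsilon<z_0$ we define, on the rim of the RT surface,
$$
\mathcal C(R,\epsilon)=r\sqrt{\mathcal S_r^2+\mathcal S_z^2}\;\Big|\frac{\mathcal S_r}{\mathcal S_z}\Big|^{d-1}=w\beta^{d-1}, \tag{2.8}
$$
and, for $d=3$,
$$
\mathcal F(R,\epsilon)=\Big(1+\frac{\mathcal S_r^2}{\mathcal S_z^2}\Big)r\mathcal S_r-\mathcal S=w\beta\rho-\mathcal S . \tag{2.9}
$$
In pure $\mathrm{AdS}_{d+1}$ both equal the central charge at every cutoff. For $D=d=3$, $\mathcal F$ differs from $(r\partial_r-1)\mathcal S$ by $w\beta^3/\rho=O(\epsilon)$, so it extends the function of [2, 5].

**Both $\mathcal C$ and $\mathcal F$ are non-increasing in $R$ and in $\epsilon$.**

For the dependence on $\epsilon$, differentiate along the surface using (2.3):
$$
\partial_\epsilon\mathcal C=-(d-1)w\beta^{d-2}\Big(1-\frac\beta u\Big)\Big(d-2+(d-1)\frac{\beta^2}{r^2}\Big),\qquad
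\partial_\epsilon\mathcal F=-4w\rho\frac{\beta^2}{r^2}\Big(1-\frac\beta u\Big).
$$
Both are non-positive by (2.4).

For the dependence on $R$, recall that RT surfaces are nested. The claim for $\mathcal C$ is then (2.6). For $d=3$, $\mathcal S_r$ increases with $\beta$ at fixed $r$. Integrating (2.7) with the help of (2.6) gives, for every $\tilde r$,
$$
\mathcal S(\tilde r,z)\le\mathcal S(r,z)+w\beta\left(\sqrt{\tilde r^2+\beta^2}-\rho\right), \tag{2.10}
$$
where $\beta$ and $\rho$ refer to the rim $r$. Taking $\tilde r=r_1<r=r_2$ yields $\mathcal S_1-\mathcal S_2\le w\beta_1\rho_1-w\beta_2\rho_2$, which is $\mathcal F_2\le\mathcal F_1$.

Monotonicity in $\epsilon$ and (2.4) also relate $\mathcal C$ to the local function:
$$
c_{\rm LH}(z_0)\le\mathcal C(R,\epsilon)\le c_{\rm LH}(\epsilon). \tag{2.11}
$$
Thus, for any fixed $0<\vartheta<1$, the function $\mathcal C(R,\vartheta R)$ decreases from $c_{\rm LH}(0)$ to $c_{\rm IR}$. It starts at infinity when $D>d$. When $D=d$ it interpolates between the two central charges, in every dimension.

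### 2.3 The IR regime and the continuum limit

From now on $d=3$. Introduce
$$
a(z)=\int_z^\infty w,\qquad b=\frac aw,\qquad \mu=w(u-b).
$$
Since $\mu'=w(u'-1)\le0$ and $\mu(\infty)=0$, we have $b\le u$. Equation (2.3) gives
$$
\big(w(\beta-b)\big)'=-2w\frac{\beta^2}{r^2}\Big(1-\frac\beta u\Big)\le0, \tag{2.12}
$$
so $b\le\beta$. It also gives the first of the identities
$$
T\equiv\frac{w\beta}\rho=w(z_0)+\int_z^{z_0}\frac w\rho,\qquad
\mathcal B\equiv R^2-\rho^2=2\int_0^z\beta-\beta^2 . \tag{2.13}
$$

Let $R\to\infty$ at fixed $\epsilon$. By (2.5), $z_0/R\to1$ and $\rho/R\to1$ uniformly. Hence $Ra(z_0)$ and $R^2w(z_0)$ both tend to $c_{\rm IR}$. Next, $0\le R-\rho\le(z^2-b^2)/R$, and $w(z^2-b^2)\to0$ at large $z$. Therefore $\int_\epsilon^{z_0}w(R-\rho)\to0$, and
$$
S(R,\epsilon)=a(\epsilon)R-c_{\rm IR}+o(1). \tag{2.14}
$$
This used only the equation of motion. The same estimates in (2.13) give $w\beta\rho=T\rho^2=a(\epsilon)R+o(1)$. So $\mathcal F(R,\epsilon)$ decreases to $c_{\rm IR}$ at every fixed cutoff.

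To remove the cutoff we need counterterms. The local ones are integrals of even powers of the curvature of the entangling circle, and are proportional to $R^{1-2j}$.

**Let $D\ge4$ and fix any $z_*>0$. There are coefficients $a_j(\epsilon)$ and constants $k,k'$, determined by $w$ on $(0,z_*]$, such that**
$$
\Delta S(R)=\lim_{\epsilon\to0}\Big[\mathcal S(R,\epsilon)-\sum_{j=0}^{J}a_j(\epsilon)R^{1-2j}\Big]-\frac kR-\frac{k'}{R^{2J+1}},\qquad J=\Big\lfloor\frac D2\Big\rfloor-1, \tag{2.15}
$$
**is finite and strictly concave for all $R>0$, and $(R\partial_R-1)\Delta S$ decreases to $c_{\rm IR}$.**

Appendix A proves finiteness, concavity and the asymptotic form $\Delta S=\alpha R-c_{\rm IR}+o(1)$. The limit then follows from a fact we will use again. If $\psi=\Delta S-\alpha R$ is concave and convergent, then
$$
0\le R\psi'(R)\le2\big(\psi(R)-\psi(R/2)\big)\to0 . \tag{2.16}
$$

Entropies may have kinks, so bounds on derivatives are meant in the sense of distributions. For continuous $\psi$ and $e$, the bound $\psi''\le e$ holds if at each point $\psi$ is touched from above by a $C^2$ function whose second derivative there is at most $e$. This is how we prove such bounds.

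## 3 The holographic RG flow from $\mathrm{AdS}_7$ to $\mathrm{AdS}_4\times\mathbb H_3$

In (2.15) the finite terms are chosen to ensure concavity. The subtraction of [10] leaves no such freedom, so we need quantitative control of the background.

With gauge coupling $m=1$ and curvature $\kappa=-1$, the BPS equations are [15, 10]
$$
\dot f=-\frac{3+2x}{10}-\frac{3y}{20},\qquad
\dot g=-\frac{3+2x}{10}+\frac{7y}{20},\qquad
\dot\lambda=\frac{x-1}5-\frac y{10}. \tag{3.1}
$$
Here $x=e^{10\lambda}$, $y=e^{8\lambda-2g}$, and a dot denotes $N^{-1}d/dz$ with $N=e^{f-4\lambda}$. The flow has $L_{\rm UV}=2$ and ends at $x=y=2$, where $c_{\rm IR}=\sqrt2$.

### 3.1 The UV regime

In terms of $\xi=z/2$, the expansion given in [10] is
$$
\begin{aligned}
f&=-\log\xi-\tfrac1{10}\xi^2+\tfrac1{200}\xi^4+\cdots,\\
g&=-\log\xi+\tfrac25\xi^2-\tfrac3{25}\xi^4+\cdots,\\
\lambda&=\tfrac1{10}\xi^2+\left(\Lambda_*+\tfrac1{10}\log\xi\right)\xi^4+\cdots,
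\end{aligned} \tag{3.2}
$$
with errors $O(\xi^6\log^2\xi)$. The value of $\Lambda_*$ plays no role in the proof. We will use
$$
\begin{gathered}
w=\frac{32}{z^5}+\frac8{z^3}+\frac3{10z}+O(1),\qquad a=\frac8{z^4}+\frac4{z^2}+O(\log z),\\
b=\frac z4+\frac{z^3}{16}+O(z^5\log z),\qquad u=\frac{2z}5+O(z^3),\qquad y=\frac{z^2}4+O(z^6\log z).
\end{gathered} \tag{3.3}
$$

### 3.2 The complete flow

As in [15], the equations reduce to a planar system. Set
$$
p=1+\tfrac32y,\qquad n=1-\tfrac12y,\qquad v=2x-p,\qquad U=e^{g-f},\qquad K=U/x .
$$
Then (3.1) becomes
$$
\dot y=yv,\qquad \dot v=v^2+\tfrac12yv-pn,\qquad \dot U=\tfrac12yU,\qquad \dot K=(1-v)K . \tag{3.4}
$$
The flow starts at $(y,v)=(0,1)$, with $U=K=1$, and ends at the saddle $(2,0)$. We claim that along it $0<y<2$ and
$$
\max\Big(0,\,1-\frac{y^2}3\Big)<v<\bar v\equiv\frac{pn}{1+y/2}. \tag{3.5}
$$

The vector field points out of this region on each of the three bounding curves.

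* On $v=0$ we have $\dot v=-pn<0$.
* On $v=\bar v$ we have $\dot v-\bar v_y\dot y=\bar v\,(\bar v-y\bar v_y-1)$. This is positive because $\bar v=5-\frac32y-4/(1+y/2)$ is strictly concave and $\bar v(0)=1$.
* On $v=1-y^2/3$ we have $\dot v+\frac23y\dot y=yQ$, where $Q=-\frac12+\frac34y-\frac16y^2-\frac19y^3$. This cubic is strictly concave for $y>0$, with $Q(1)=-\frac1{36}$, $Q'(1)=\frac1{12}$ and $Q'(\frac43)<0$. Hence $Q<0$.

The region is therefore invariant under backward evolution. The stable direction at the saddle has slope $(1-\sqrt{17})/4$, which lies between $\bar v_y(2)=-1$ and $0$. So one stable branch lies in the region. The other lies in $\{y>2,\ v<0\}$, which is also backward invariant and thus does not connect to the UV. This proves (3.5), and we may use $y$ as the radial coordinate.

The functions of section 2.3 have closed forms. From $w=K^{-2}y^{-5/2}$ and $NU\sqrt y=1$,
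$$
a=\frac p{2Ky^2},\qquad b=\frac p{N(p+v)},\qquad u=\frac4{N(4+v)},\qquad \mu=\frac{3nv}{2Ky^2(4+v)} . \tag{3.6}
$$
To verify the first, note that it vanishes in the IR and satisfies $\dot a=-a(p+v)/p=-w/N$. The others follow directly.

### 3.3 Three bounds on the background

First consider $B=2\int_0^zb-b^2$, which is $\mathcal B$ with $\beta$ replaced by $b$. Since $B'=4b(1-b/u)$, (3.6) gives $dB/dy=\frac34pnK^2$. The bound $v<\bar v$ gives
$$
\frac{d\log K}{dy}=\frac{1-v}{yv}\ge-\frac12\frac{d\log(pn)}{dy},
$$
so $K\ge(pn)^{-1/2}$. Using also $p\ge(1+y)^2n$, we obtain
$$
\frac{dB}{dy}\ge\frac34,\qquad a\frac{dB}{dy}\ge\frac{3\,\Pi(y)}{8y^2},\qquad \Pi=pn(1+y)=1+2y+\frac{y^2}4-\frac{3y^3}4 . \tag{3.7}
$$

Second, we bound the decay of $\mu$. Since $v<\bar v$ implies $\dot v\le v(v-1)$,
$$
y\frac{d}{dy}\log(y^2\mu)=-\frac y{2n}+\frac{v-1}v+\frac{4\dot v}{v^2(4+v)}
\le-\frac y2+\frac{v-1}v\Big(1+\frac4{4+v}\Big).
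$$
This is negative when $v\le1$. When $v>1$, (3.5) gives $v-1\le\frac12y-\frac34y^2$, so the right side is at most $y(\frac25-\frac{27}{20}y)$. Thus $\log(y^2\mu)$ rises by at most $\frac8{135}<2\log\frac{25}{24}$ on any interval, and
$$
\frac{\mu(y_0)}{\mu(y)}\le\Big(\frac{25\,y}{24\,y_0}\Big)^2\qquad(y\le y_0). \tag{3.8}
$$

Third, we bound the depth $y_0=y(z_0)$ reached by an RT surface. By (2.4),
$$
R^2\le2\int_0^{z_0}u\,dz=\int_0^{y_0}\frac{8U^2}{v(4+v)}\,dy .
$$
For $y<5/3$ the integrand is at most $\frac85U^2/[(1-y^2/3)(1-y^2/15)]$. Since $d\log U^2/dy=1/v$, the logarithmic derivative of this expression is at most
$$
\frac{1+4y/5}{1-y^2/3}\le\frac6{5-3y},
$$
where the last inequality is equivalent to $1-y+\frac25y^2\ge0$. The integrand is therefore at most $40/(5-3y)^2$. Integrating gives
$$
y_0\ge\frac{5R^2}{8+3R^2}, \tag{3.9}
$$
which holds trivially if $y_0\ge5/3$.

## 4 Holographic entanglement entropy along the flow

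### 4.1 A family of trial surfaces

Sections 4.1 and 4.2 apply to any flow with $d=3$. Fix an RT surface, and let a subscript $0$ denote a value at its tip. Continue the profile to $z>z_0$ by
$$
\beta=u_0+z-z_0,\qquad\rho=u_0,\qquad r^2=\rho^2-\beta^2<0 .
$$
Define $\hat w=w$ for $z\le z_0$ and $\hat w=w_0u_0^2/\beta^2$ for $z>z_0$. The latter is the tangent AdS geometry used in [11]. With these conventions $T=\hat w\beta/\rho=\int_z^\infty\hat w/\rho$ for all $z$.

Now deform the surface by $r^2\to r^2+\tau$, with $|\tau|$ small. This leaves $\beta$ unchanged. The new cap closes at the point $z_\tau$ where $r^2=-\tau$, and its area is
$$
A_\epsilon(\tau)=\int_\epsilon^{z_\tau}w\sqrt{\rho^2+\tau}\,dz\ \ge\ \mathcal S\big(\sqrt{r(\epsilon)^2+\tau},\,\epsilon\big), \tag{4.1}
$$
with equality at $\tau=0$. Since $dz_\tau/d\tau=1/(2\beta)$,
$$
A_\epsilon'(\tau)=\frac12\int_\epsilon^{z_\tau}\frac{w\,dz}{\sqrt{\rho^2+\tau}}+\frac12w(z_\tau).
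$$
Hence $A_\epsilon$ is $C^2$, with $A_\epsilon'(0)=\frac12\int_\epsilon^\infty\hat w/\rho$ and $A_\epsilon''(0)=-\frac14\int_\epsilon^\infty\hat w/\rho^3$. Writing $\tau=\tilde R^2-R^2$, we find
$$
-R^3\,\partial_{\tilde R}^2A_\epsilon\Big|_{\tilde R=R}=\mathcal J(\epsilon)\equiv R^3\int_\epsilon^\infty\hat w\,\frac{R^2-\rho^2}{\rho^3}\,dz . \tag{4.2}
$$

### 4.2 Eliminating the embedding

We now bound $\mathcal J$ by a quantity that depends only on the background, $R$ and $z_0$, plus a boundary term. Define
$$
\hat a=\int_z^\infty\hat w,\qquad\hat b=\frac{\hat a}{\hat w},\qquad \hat B=2\int_0^z\hat b-\hat b^2,\qquad\delta=\beta-\hat b .
$$
For $z\le z_0$ we have $\hat a=a+\mu_0$. Then (2.12) gives $\delta\ge0$, and
$$
\hat B'=\frac{4\hat b\,(\mu-\mu_0)}{wu}\ge\Big(1-\frac{\mu_0}\mu\Big)B'\ge0 . \tag{4.3}
$$
For $z\ge z_0$, $\delta$ vanishes and $\hat B$ is constant. So $\hat\rho^2\equiv R^2-\hat B$ is non-increasing and lies between $u_0^2$ and $R^2$.

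Put $V=(\hat\rho^2-\rho^2)/\rho$. By (2.13), $\hat\rho^2-\rho^2=2\int_0^z\delta-2\beta\delta+\delta^2$. Using $T=\hat w\beta/\rho$ and $T'=-\hat w/\rho$, we get the exact identity
$$
\int_z^\infty\hat wV=2T(z)\int_0^z\delta+\int_z^\infty\frac{\hat w\,\delta^2}\rho\ \ge0 . \tag{4.4}
$$

As functions of $1/\rho$, the quantity $(R^2-\rho^2)/\rho^3$ is convex and $V$ is concave. Comparing each with its tangent at $\rho=\hat\rho$ gives
$$
\frac{R^2-\rho^2}{\rho^3}\ge\frac{\hat B}{\hat\rho^3}+\omega V,\qquad\omega=\frac{3R^2-\hat\rho^2}{2\hat\rho^4}\ge\frac1{R^2}.
$$
The weight $\omega$ is non-decreasing in $z$. Integration by parts and (4.4) therefore give $\int_\epsilon^\infty\hat w\,\omega V\ge2R^{-2}T(\epsilon)\int_0^\epsilon\delta$. Finally $R^3/\hat\rho^3\ge1+3\hat B/(2R^2)$. One more integration by parts yields
$$
\mathcal J(\epsilon)\ge\int_\epsilon^{z_0}\Big(1+\frac{3\hat B}{R^2}\Big)\hat a\hat B'\,dz
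+\Big[\hat a\hat B+\frac{3\hat a\hat B^2}{2R^2}+2RT\int_0^z\delta\Big]_{z=\epsilon}. \tag{4.5}
$$

### 4.3 The UV regime and the subtracted entropy

Return to the M5-brane flow. Because $\beta\le z$, the right side of (2.12) is $O(z^{-3})$, so $\beta=b+O(z^3)$. Inserting this back gives $(w(\beta-b))'=-3/(2R^2z^3)+O(1/z)$. Therefore
$$
\begin{aligned}
\beta&=b+\frac{3z^3}{128R^2}+O(z^5\log z),\\
r^2&=R^2-\frac{z^2}4-\frac{z^4}{32}-\frac{3z^4}{256R^2}+O(z^6\log z),\\
\mathcal B&=\frac{3z^2}{16}+O(z^6\log z).
\end{aligned} \tag{4.6}
$$
The errors are uniform for $R$ bounded away from zero. Since $\hat b=b+O(z^5)$, $\hat B$ has the same expansion as $\mathcal B$.

Reference [10] defines $\Delta S=\lim_{\epsilon\to0}(S-\bar S)$, where in our units
$$
\bar S=R\Big(\frac8{\epsilon^4}+\frac4{\epsilon^2}+\frac3{10}\log\frac{\ell_0}\epsilon\Big)-\frac1R\Big(\frac3{2\epsilon^2}+\frac34\log\frac{\ell_0}\epsilon\Big)-\frac9{64R^3}\log\frac R\epsilon \tag{4.7}
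$$
and $\ell_0=L_{\rm UV}=2$. We keep the subtraction length $\ell_0$ arbitrary.

To compare with the RT surface of radius $\tilde R$, the trial cap must have the same rim at $z=\epsilon$. By (4.6), this requires
$$
\tau=\tilde R^2-R^2-\frac{3\epsilon^4}{256}\big(\tilde R^{-2}-R^{-2}\big)+o(\epsilon^4).
$$
The correction has a finite effect, because $A_\epsilon'\sim4/(\tilde R\epsilon^4)$. Taking $\epsilon\to0$ in (4.1) gives
$$
\Delta S(\tilde R)\le\mathcal U(\tilde R)\equiv\lim_{\epsilon\to0}\Big[A_\epsilon(\tilde R^2-R^2)-\bar S(\tilde R,\epsilon)\Big]-\frac3{64\tilde R}\Big(\frac1{\tilde R^2}-\frac1{R^2}\Big), \tag{4.8}
$$
with equality at $\tilde R=R$.

The integrand of $A_\epsilon$ here is $w\sqrt{\tilde R^2-\mathcal B}$. By (4.6), its non-integrable terms are exactly those removed by $\bar S$. The remainder and its $\tilde R$ derivatives are integrable, locally uniformly in $R$ and $\tilde R$. So $\mathcal U$ is $C^2$ and may be differentiated under the limit. Its slope is locally uniformly bounded, so (4.8) also shows that $\Delta S$ is locally Lipschitz.

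From (4.2), (4.7) and (4.8),
$$
-R^3\mathcal U''(R)=\lim_{\epsilon\to0}\Big[\mathcal J-\frac3{\epsilon^2}-\frac32\log\frac{\ell_0}\epsilon-\frac{27}{16R^2}\log\frac R\epsilon\Big]+\frac{63+30}{64R^2}.
$$
The $63$ comes from differentiating $\log R$ in (4.7), and the $30$ from the last term of (4.8). Up to $o(1)$, the three boundary terms in (4.5) are
$$
\frac3{2\epsilon^2}+\frac34,\qquad\frac{27}{64R^2},\qquad\frac3{32R^2}.
$$
Altogether,
$$
-R^3\mathcal U''(R)\ge\frac34+\frac{63}{32R^2}+\lim_{\epsilon\to0}\Big[\int_\epsilon^{z_0}\Big(1+\frac{3\hat B}{R^2}\Big)\hat a\hat B'\,dz-\frac3{2\epsilon^2}-\frac32\log\frac{\ell_0}\epsilon-\frac{27}{16R^2}\log\frac R\epsilon\Big]. \tag{4.9}
$$

## 5 The $c$-function

### 5.1 Monotonicity

Trade $R$ for
$$
\eta=\frac{24R^2}{5(8+3R^2)}\in\Big(0,\frac85\Big),\qquad\nu=\frac{4\eta}{R^2}=\frac{12}5-\frac32\eta .
$$
By (3.9), $\eta\le\frac{24}{25}y_0$. Then (3.8) gives $\mu_0/\mu\le y^2/\eta^2$. For $y\le\eta$, equations (3.7) and (4.3), together with $\hat a\ge a$, imply
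$$
\hat a\frac{d\hat B}{dy}\ge\frac{3\,\Pi(y)}{8y^2}\Big(1-\frac{y^2}{\eta^2}\Big),\qquad\hat B\ge\frac34\,y\Big(1-\frac{y^2}{3\eta^2}\Big).
$$

The integrand in (4.9) is non-negative, so we may drop the range $y>\eta$. The rest is an integral of powers of $y$, starting at $y=\epsilon^2/4+O(\epsilon^6\log\epsilon)$. All divergences cancel, leaving
$$
\begin{aligned}
-R^3\mathcal U''(R)\ge{}&\frac32\log\frac2{\ell_0}+\frac38\Big[1-\frac2\eta+2\log\eta+\frac\eta6-\frac{3\eta^2}{16}\Big]\\
&+\frac{27}{32R^2}\Big[\log\nu+\frac74+\frac{56}{45}\eta+\frac{\eta^2}{18}-\frac{3\eta^3}{35}\Big].
\end{aligned}
$$
For $\eta<8/5$, the last three terms in the second bracket sum to at least $\eta$. The right side is therefore at least $\frac32\log(2/\ell_0)+3\Phi(\eta)/(8\eta)$, where
$$
\Phi(\eta)=-2+\eta+2\eta\log\eta+\frac{\eta^2}6-\frac{3\eta^3}{16}+\frac9{16}\nu\Big(\log\nu+\frac74+\eta\Big). \tag{5.1}
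$$

Appendix B shows that $\Phi>4/15$. Now $1/(10\eta)=1/16+1/(6R^2)$, and $\mathcal U$ touches $\Delta S$ from above at $R$. Since $c'=R\,\Delta S''$, we conclude that for every $R>0$
$$
\boxed{\;c'(R)\le-\frac1{R^2}\Big(\frac1{16}+\frac32\log\frac2{\ell_0}\Big)-\frac1{6R^4}\;} \tag{5.2}
$$
At $\ell_0=2$ this is the inequality in (1.1). If the RT surface changes branch, $c$ can only jump downward.

### 5.2 The IR regime

Split the area integral at $z=1$. Applying (2.14) for $z>1$ and the uniform expansion (4.6) for $z<1$ gives
$$
\Delta S=\alpha R-\sqrt2+o(1),\qquad\alpha=\lim_{\epsilon\to0}\Big[a(\epsilon)-\frac8{\epsilon^4}-\frac4{\epsilon^2}-\frac3{10}\log\frac{\ell_0}\epsilon\Big].
$$
For $\ell_0\le2$, $\Delta S$ is concave, so (2.16) gives $c(\infty)=\sqrt2$. This completes the proof of (1.1). Integrating (5.2), we also obtain
$$
c(R)\ge\sqrt2+\frac1{16R}+\frac1{18R^3}\qquad(\ell_0\le2). \tag{5.3}
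$$

The closed form (3.6) reads $a=\frac12e^{f+3g-6\lambda}+\frac34e^{f+g+2\lambda}$. Inserting (3.2) gives the area coefficient exactly:
$$
\alpha=\frac{13}{50}-3\Lambda_*+\frac3{10}\log\frac2{\ell_0}. \tag{5.4}
$$
With the value $\Lambda_*\approx-0.0565688$ quoted in [10] and $\ell_0=1$, this is $0.63765$, which is the slope fitted there. This checks (3.6), and indicates that the fits of [10] correspond to $\ell_0=1$. The bound (5.2) covers both $\ell_0=1$ and $\ell_0=2$.

### 5.3 Dependence on the subtraction length and the curvature

By (4.7),
$$
c(R;\ell_0)=c(R;2)-\frac3{2R}\log\frac{\ell_0}2 .
$$
Lowering $\ell_0$ preserves monotonicity. Raising it far enough makes $c(R_1)<c(R_2)$ for any given $R_1<R_2$. Together with (5.2), this shows that there is a threshold
$$
2e^{1/24}\le\ell_c<\infty
$$
such that $c$ is non-increasing exactly when $\ell_0\le\ell_c$.

For curvature $\kappa=-s^2$, rescaling the BPS equations gives $w_\kappa(z)=s^5w(sz)$, and hence $c_\kappa(R;\ell_0)=s^3c(sR;s\ell_0)$. The prescription $\ell_0=L_{\rm UV}$ is therefore monotonic for all $-1\le\kappa<0$, and is not monotonic for sufficiently large $-\kappa$. All these backgrounds obey the NEC. So (1.1) cannot follow from the NEC alone, and dynamical input such as that of section 3 is necessary.

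## 6 Conclusions

We have shown that the NEC gives monotonic functions of the ball entropy for flows between any dimensions $D\ge d\ge3$, provided the radial cutoff is kept finite. For flows to three dimensions, monotonicity survives the continuum limit in a local scheme that does not depend on the IR. For the M5-brane flow we proved that the function of [10] decreases strictly from infinity to $\sqrt2$, at a rate bounded by (5.2).

These results assume classical Einstein gravity and rotationally symmetric RT surfaces. The functions of section 2.2 refer to a radial cutoff, and the continuum functions depend on a scheme. For $D>d$, none of them approaches the UV central charge. A continuum statement for $d\ge4$ and a field-theoretic proof for $d=3$ remain open.

## Appendix A: Local counterterms for arbitrary $D$

We use the Hamilton–Jacobi expansion of [16, 17] and add a bound that is uniform in the interior geometry. Rescale so that $z_*=1$. Below, $C$ and $R_1$ denote constants that depend only on $D$ and on upper and lower bounds for $z^{D-1}w$ on $(0,1]$.

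**The counterterms.** By (2.7), $\mathcal S$ solves
$$
\partial_z\mathcal S+H(r,\partial_r\mathcal S)=0,\qquad H(r,P)=\sqrt{r^2w^2-P^2}. \tag{A.1}
$$
Let $S_{\rm ct}=\sum_{j=0}^Ja_j(z)r^{1-2j}$ solve (A.1) through order $r^{1-2J}$, with $a_j(1)=0$. For example, $a_0'=-w$ and $a_1'=a_0^2/(2w)$.

In general $a_j'/w$ is a polynomial of weight $2j$ in the $a_i/w$ with $i<j$, where $a_i/w$ has weight $2i+1$. Induction gives $|a_j|\le Cwz^{2j+1}$, with an extra factor $1+|\log z|$ when $j=J$. Since $2J+2\ge D-1$, the residual $E=\partial_zS_{\rm ct}+H(r,\partial_rS_{\rm ct})$ satisfies
$$
|\partial_r^iE|\le C(1+|\log z|)\,r^{-3-i}\qquad(i=0,1,2) \tag{A.2}
$$
for large $r$.

**Large radius.** Take a least-area cap with rim $(R,\epsilon)$, where $\epsilon<1$ and $R\ge R_1$ is large. Since $\beta\le z$, it reaches $z=1$. On $[\epsilon,1]$ it has $r^2\ge R^2-1$, and its momentum $P=wr\beta/\rho$ lies in $[0,wz]$.

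Solve (A.1) by characteristics near this cap, taking the right side of (2.10) as data at $z=1$, and call the solution $\sigma$. Each value of $\sigma$ is an upper bound for an inner area plus the area of an annulus. So $\sigma\ge\mathcal S$, with equality on the given cap.

Write $\phi=\sigma-S_{\rm ct}$ and $\phi_i=\partial_r^i\phi$. Then $\partial_z\phi+G(r,\phi_1)+E=0$, where
$$
G(r,q)=H(r,\partial_rS_{\rm ct}+q)-H(r,\partial_rS_{\rm ct}).
$$
Along the cap,
$$
\frac{d\phi_1}{dz}=-G_r-E_r,\qquad\frac{d\phi_2}{dz}=-G_{rr}-2G_{rq}\phi_2-G_{qq}\phi_2^2-E_{rr}.
$$
Both momenta in $G$ are $O(wz)$. Writing $G=q\int_0^1H_P(r,\partial_rS_{\rm ct}+tq)\,dt$ gives
$$
|\partial_r^iG|\le\frac{C|\phi_1|}{R^{1+i}},\qquad|G_{rq}|\le\frac C{R^2},\qquad|G_{qq}|\le\frac CR .
$$
At $z=1$ we have $|\phi_1|\le C$ and $\phi_2=w\beta^3/\rho^3\in[0,C/R^3]$. For $R_1$ large enough, Grönwall's inequality and (A.2) give $|\phi_1|\le C$ and $|\phi_2|\le C/R^3$ on all of $[\epsilon,1]$. In particular no caustic forms, so $\sigma$ is smooth near the cap.

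It follows that for $r\ge R_1$ and $0<z\le1$,
$$
\partial_r^2(\mathcal S-S_{\rm ct})\le\frac C{r^3},\qquad|\partial_z(\mathcal S-S_{\rm ct})|\le\frac{C(1+|\log z|)}r .
$$
The second bound shows that $S_{\rm ren}=\lim_{z\to0}(\mathcal S-S_{\rm ct})$ exists and equals $\mathcal S(R,1)+O(1/R)$. A cap with rim $(R,1)$ continues to a solution of boundary radius $R+O(1/R)$, so (2.14) gives $S_{\rm ren}=a(1)R-c_{\rm IR}+o(1)$. The first bound gives $S_{\rm ren}''\le C/R^3$.

**Small radius.** For $R<2R_1$, repeat the argument with $z_*$ replaced by $\zeta=R/(2R_1)$, holding $\zeta$ fixed when differentiating. By scaling, the entropy in that scheme has second derivative at most $C\zeta^{4-D}/R^3$.

The differences between the two sets of coefficients start from $a_j(\zeta)$ at $z=\zeta$. They obey a linear triangular system whose $(j,i)$ coefficient is $O(z^{2(j-i)-1})$. They therefore have limits at $z=0$, bounded by $C\zeta^{2j+2-D}(1+|\log\zeta|)$. So $S_{\rm ren}$ exists for all $R$, and for $R<2R_1$
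$$
S_{\rm ren}''\le CR^{1-D}(1+|\log R|)\le CR^{-2J-3},
$$
because $2J+3\ge D$.

Combining the two ranges gives $S_{\rm ren}''\le C(R^{-3}+R^{-2J-3})$ for all $R>0$. Taking $k=k'=C$ makes (2.15) strictly concave.

## Appendix B: The inequality $\Phi>4/15$

From (5.1),
$$
\Phi''=\frac2\eta+\frac{27/32}{8/5-\eta}+\frac13-\frac98\eta-\frac{27}{16}.
$$
By the Cauchy–Schwarz inequality, the first two terms sum to at least $\frac58\big(\sqrt2+\sqrt{27/32}\big)^2>3.4$. The remaining terms sum to more than $-3.2$ on $(0,8/5)$. So $\Phi$ is convex.

At $\eta=4/5$, where $\nu=6/5$,
$$
\begin{aligned}
\Phi&=\tfrac85\log\tfrac45+\tfrac{27}{40}\log\tfrac65+\tfrac{6383}{12000}>0.297,\\
\Phi'&=2\log\tfrac45-\tfrac{27}{32}\log\tfrac65+\tfrac{5629}{9600}\in(-0.014,\,0).
\end{aligned}
$$
A convex function lies above its tangent. Hence $\Phi>0.297-\frac45(0.014)>\frac4{15}$ on the whole interval.

## References

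[1] A. B. Zamolodchikov, JETP Lett. **43** (1986) 730.

[2] H. Casini and M. Huerta, *On the RG running of the entanglement entropy of a circle*, arXiv:1202.5650.

[3] Z. Komargodski and A. Schwimmer, *On renormalization group flows in four dimensions*, arXiv:1107.3987.

[4] H. Casini, E. Testé and G. Torroba, *Markov property of the conformal field theory vacuum and the a theorem*, arXiv:1704.01870.

[5] H. Liu and M. Mezei, *A refinement of entanglement entropy and the number of degrees of freedom*, arXiv:1202.2070.

[6] D. Z. Freedman, S. S. Gubser, K. Pilch and N. P. Warner, *Renormalization group flows from holography: supersymmetry and a c-theorem*, hep-th/9904017.

[7] S. Ryu and T. Takayanagi, *Holographic derivation of entanglement entropy from AdS/CFT*, hep-th/0603001.

[8] J. Maldacena and C. Núñez, *Supergravity description of field theories on curved manifolds and a no go theorem*, hep-th/0007018.

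[9] A. González Lezcano, J. Hong, J. T. Liu, L. A. Pando Zayas and C. F. Uhlemann, *c-functions in flows across dimensions*, arXiv:2207.09360.

[10] J. de-la-Cruz-Moreno, J. T. Liu and L. A. Pando Zayas, *Discontinuity in RG flows across dimensions: entanglement, anomaly coefficients and geometry*, arXiv:2312.12382.

[11] E. Deddo, J. T. Liu, L. A. Pando Zayas and R. J. Saskowski, *Explicit entropic proofs of irreversibility theorems for holographic RG flows*, arXiv:2404.15077.

[12] N. Jokela, J. Kastikainen, C. Nunez, J. M. Penín, H. Ruotsalainen and J. G. Subils, *On entanglement c-functions in confining gauge field theories*, arXiv:2505.14397.

[13] N. Jokela, J. Kastikainen, C. Nunez, J. M. Penín and H. Ruotsalainen, *Covariant unification of holographic c-functions*, arXiv:2605.18942.

[14] R. C. Myers and A. Singh, *Comments on holographic entanglement entropy and RG flows*, arXiv:1202.2068.

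[15] J. P. Gauntlett, N. Kim and D. Waldram, *M-fivebranes wrapped on supersymmetric cycles*, hep-th/0012195.

[16] S. Jackson, R. Pourhasan and H. Verlinde, *Geometric RG flow*, arXiv:1312.6914.

[17] L. Daguerre, M. Ginzburg and G. Torroba, *Holographic entanglement entropy inequalities beyond strong subadditivity*, arXiv:2208.03334.
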